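\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Zariski dense orbits on the affine plane]{Zariski dense orbits on the affine plane via Hilbert's irreducibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Xie: over an algebraically closed field of characteristic $0$, a dominant polynomial self-map of the affine plane has either a nonconstant invariant rational function or a Zariski dense orbit.

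The proof uses no compactification and treats all maps at once. Beyond basic algebra, it relies only on Hilbert's irreducibility theorem and on Strassmann's theorem about zeros of $p$-adic power series.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the field $k$ is algebraically closed and has characteristic $0$.

We give a new proof of the following result.

\begin{thm}[Xie \cite{Xie2017}]\label{thmmain}
Let $f$ be a dominant polynomial endomorphism of $\A^2_k$. Assume that every $\varphi\in k(x,y)$ with $\varphi\circ f=\varphi$ is constant. Then some point $a\in\A^2(k)$ has a Zariski dense orbit $\{f^n(a)\mid n\geq 0\}$.
\end{thm}

The assumption is necessary, since a nonconstant invariant function defines a pencil of curves, each of which is mapped into itself.

\medskip

Theorem \ref{thmmain} is a case of a conjecture of Medvedev and Scanlon \cite{MS} and of Amerik, Bogomolov and Rovinsky \cite{ABR}, which extends a conjecture of Zhang \cite{Zhang} on polarized endomorphisms.

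\begin{con}\label{conzdo}
A dominant endomorphism of an irreducible quasi-projective variety over $k$ has either a nonconstant invariant rational function or a $k$-point with Zariski dense orbit.
\end{con}

Amerik and Campana \cite{AC} settled Conjecture \ref{conzdo} for uncountable $k$, so the difficulty lies with fields such as $\overline{\Q}$. Medvedev and Scanlon \cite{MS} treated products of one-variable polynomials, and Xie \cite{Xie2022} treated endomorphisms of smooth projective surfaces. Height arguments give further cases under conditions on the dynamical degrees; see \cite{JSXZ,MW,MX}.

To our knowledge, the only earlier proof of Theorem \ref{thmmain} in full is that of \cite{Xie2017}. It studies $f$ at infinity, using the valuative tree and the dynamical compactifications of Favre and Jonsson \cite{FJ}, a Green function on that tree, and the stable manifold theorem, together with $p$-adic arguments. It distinguishes cases according to the dynamical degrees, the eigenvaluation and the Green function. We keep two of its auxiliary tools, namely $p$-adic interpolation of orbits and the finiteness of the set of totally invariant curves, and we prove both in the form that we need. The whole analysis at infinity is replaced by Proposition \ref{prokey}, whose proof takes a few lines.

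That proposition applies Hilbert's irreducibility theorem to the fibres of the map being iterated, and it is the part of this paper that we believe to be new. The closest earlier ideas that we know are in \cite{Xie2022}, where the fields of definition of invariant curves are exploited. Hilbert's theorem also appears in the study of the adelic topology, see \cite[Section 3]{Xie2022} and \cite[Section 2]{MX}, where it is applied to an auxiliary projection to affine space. Our other steps are versions of known results, and they are credited where they occur.

\medskip

The proof runs as follows. Suppose first that $f$ has integer coefficients and is congruent to the identity modulo an odd prime $p$. Interpolation shows that the orbit of any $a\in\Z^2$ has irreducible Zariski closure. So if $a$ is not fixed and its orbit is not dense, then $a$ lies on an irreducible curve $C=\{P=0\}$, defined over $\Q$, with
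$$P\circ f=QP$$
for some polynomial $Q$. The congruence $f\equiv\id$ forces $Q\equiv 1\pmod p$, and it also provides a preimage $b\in\Z_p^2$ of $a$. Hence $Q(b)\neq0$.

By Hilbert's theorem, we can choose $a$ so that all its preimages are Galois conjugate. Then $Q$ vanishes at none of them. For $a$ in the open set over which $f$ is finite, this means that no component of $\{Q=0\}$ dominates $C$. In other words, $C$ is totally invariant. There are only finitely many totally invariant curves, so it is enough to choose $a$ outside them.

For a general $f$, we obtain the congruence by passing to an iterate and rescaling around a periodic point modulo $p$.

The map $(x,y)\mapsto(x^2,y^2)$ illustrates the role of Hilbert's theorem. It has no nonconstant invariant function, but it has infinitely many invariant curves $x^i=y^j$, with $i,j$ coprime. If the four preimages of $a\in(\Q^*)^2$ are conjugate, then the coordinates of $a$ are independent modulo squares, and this one condition keeps $a$ off all these curves.

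\medskip

The paper has two parts. Part \ref{part1} contains the standard tools: periodic points over finite fields in Section \ref{secfinite}, the $p$-adic coordinates in Section \ref{secpadic}, and Hilbert's theorem in Section \ref{sechilbert}. In Part \ref{part2} we study totally invariant curves in Section \ref{sectot} and deduce Theorem \ref{thmmain} in Section \ref{secproof}.

\part{Preliminaries}\label{part1}

A subset of $K^2$ which is Zariski dense over a field $K$ remains so over any extension $K'$ of $K$, as one sees by expanding the coefficients of a polynomial in a basis of $K'$ over $K$. We may therefore speak of Zariski density without naming the field.

\section{Periodic points over finite fields}\label{secfinite}

The next lemma follows from a theorem of Borisov and Sapir \cite{BS}. The proof below is a shortened form of theirs.

\begin{lem}\label{lemperiodic}
Let $f=(F,G)$ be a polynomial endomorphism of $\A^2$ over a finite field $\F$, whose Jacobian determinant $J$ is not the zero polynomial. Then there are $z\in\A^2(\overline{\F})$ and $m\geq1$ such that $f^m(z)=z$ and $df^m(z)$ is invertible.
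\end{lem}

\begin{proof}
Since $J\neq0$, the map $f$ is dominant, so $J\circ f^2\neq0$. Let $q>1$ be a power of $\#\F$ larger than the degrees of $F$, $G$ and $J\circ f^2$. Set
$$A:=\F[x,y]/(x^q-F,\ y^q-G).$$
The leading terms $x^q$ and $y^q$ are coprime, so the two relations form a Gr\"obner basis, and the monomials $x^iy^j$ with $0\leq i,j<q$ form a basis of $A$. In particular $\dim_{\F}A=q^2$, and $J\circ f^2$ is nonzero in $A$.

For every $P\in\F[x,y]$ we have $P^q=P(x^q,y^q)=P\circ f$ in $A$. Hence $J^{q^2}=J\circ f^2\neq0$ in $A$. As $\dim_{\F}A=q^2$, the element $J$ is not nilpotent in $A$. By the Nullstellensatz, there is $z\in\A^2(\overline{\F})$ with $J(z)\neq0$ and $f(z)=\sigma(z)$, where $\sigma(x,y):=(x^q,y^q)$.

Since $\sigma$ commutes with $f$, we have $f^n(z)=\sigma^n(z)$ for all $n\geq 0$. So $z$ is periodic, and $J(f^n(z))=J(z)^{q^n}\neq0$ for all $n$. The chain rule finishes the proof.
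\end{proof}

\section{Maps congruent to the identity}\label{secpadic}

This section follows the $p$-adic method of Bell \cite{Bell} and of Bell, Ghioca and Tucker \cite{BGT}. The idea of starting it from a noncritical periodic point over a finite field is due to Amerik \cite{Amerik}.

\subsection{Choice of coordinates}

\begin{pro}\label{procoord}
Let $f$ be a dominant polynomial endomorphism of $\A^2_k$. There exist
\begin{enumerate}
\item a prime $p\geq3$ and a finite extension $L$ of $\Q_p$, with ring of integers $\sO$;
\item a finitely generated subfield $K$ of $k$, with an embedding $K\hookrightarrow L$;
\item an integer $m\geq1$ and an affine automorphism $\tau$ of $\A^2_k$,
\end{enumerate}
such that $g:=\tau^{-1}\circ f^m\circ\tau$ has coefficients in $K\cap\sO$ and
\begin{equation}\label{eqcong}
g(x,y)\equiv(x,y)\pmod{p\,\sO[x,y]}.
\end{equation}
\end{pro}

\begin{proof}
The Jacobian determinant $J$ of $f$ is nonzero, because $f$ is dominant and $k$ has characteristic $0$. Let $R\subseteq k$ be the ring generated by the coefficients of $f$ and the inverse of one nonzero coefficient of $J$. By Noether normalization, $R\otimes\Q$ is integral over a polynomial ring $\Q[t_1,\dots,t_s]$. Choose a prime $p\geq 3$ so large that the generators of $R$ are integral over $\Z_{(p)}[t_1,\dots,t_s]$. Send the $t_i$ to algebraically independent elements of the uncountable ring $\Z_p$, and extend this to an embedding into $\overline{\Q}_p$ of the algebraic closure $k_0$ of $\Q(t_1,\dots,t_s)$ in $k$. Then the elements of $R$ are integral over $\Z_p$. So $f$ reduces to a map over a finite field, and this map has nonzero Jacobian determinant.

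Apply Lemma \ref{lemperiodic} to the reduction, and lift the resulting point $z$ to a point $c\in k_0^2$ whose coordinates are zero or roots of unity. Let $K$ be the field generated by $R$ and the coordinates of $c$. Then $L:=K\cdot\Q_p$ is finite over $\Q_p$. Let $\pi$ be a uniformizer of $\sO$.

After passing to an iterate of $f$, we have $f(c)\equiv c\pmod\pi$ and $df(c)\in\GL_2(\sO)$. For $w,w'\in c+\pi\sO^2$, Taylor's formula gives $f(w)-f(w')=S(w-w')$ for a matrix $S\equiv df(c)\pmod\pi$, and so $S\in\GL_2(\sO)$. Thus $f$ permutes the finite set $(c+\pi\sO^2)/p^2\sO^2$, and after passing to an iterate again we have
$$f(c)\equiv c\pmod{p^2}.$$
Now $df^n(c)\equiv df(c)^n\pmod p$ for all $n$, and the group $\GL_2(\sO/p\sO)$ is finite. Passing to an iterate a last time, we also have $df(c)\equiv\id\pmod p$. Set $\tau(w):=c+pw$. As polynomials in $w=(x,y)$,
$$\tau^{-1}\circ f\circ\tau(w)=\frac{f(c+pw)-c}{p}\equiv\frac{f(c)-c}{p}+df(c)\,w\equiv w\pmod p,$$
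which is \eqref{eqcong}.
\end{proof}

\subsection{Consequences of the congruence}

We recall Strassmann's theorem \cite[Chapter 4]{Cassels}: a nonzero power series in $L[[T]]$ whose coefficients tend to $0$ has only finitely many zeros in $\sO$. The interpolation in the proof of (iii) below is Poonen's \cite{Poonen}.

\begin{lem}\label{lemcong}
Let $p$, $L$, $\sO$ and $g$ be as in Proposition \ref{procoord}, and let $a\in\sO^2$.
\begin{enumerate}
\item There is $b\in\sO^2$ with $g(b)=a$.
\item If $P,Q\in L[x,y]$ satisfy $P\neq0$ and $P\circ g=QP$, then $Q$ has no zero in $\sO^2$.
\item The polynomials vanishing on $\{g^n(a)\mid n\geq0\}$ form a prime ideal of $L[x,y]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eqcong}, the map $w\mapsto a+w-g(w)$ is a contraction of the complete metric space $\sO^2$. Take for $b$ its fixed point.

(ii) Let $\|P\|$ be the largest absolute value of a coefficient of $P$. This norm is multiplicative, by Gauss's lemma. Set $\Delta P:=P\circ g-P$. By \eqref{eqcong},
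\begin{equation}\label{eqdelta}
\|\Delta P\|\leq|p|\,\|P\|\qquad\text{for all }P\in L[x,y].
\end{equation}
In the situation of (ii) we have $\Delta P=(Q-1)P$, so $\|Q-1\|\leq|p|<1$. Hence $|Q(w)|=1$ for all $w\in\sO^2$.

(iii) For $P\in L[x,y]$, consider
$$\Psi(T):=\sum_{j\geq0}(\Delta^jP)(a)\,\frac{T(T-1)\cdots(T-j+1)}{j!}.$$
We have $|j!|\geq|p|^{j/(p-1)}\geq|p|^{j/2}$. So by \eqref{eqdelta}, the $j$-th term is a polynomial in $T$ of norm at most $|p|^{j/2}\|P\|$, and the sum converges to a power series whose coefficients tend to $0$. For every integer $n\geq0$,
$$\Psi(n)=\bigl((1+\Delta)^nP\bigr)(a)=P(g^n(a)).$$
By Strassmann's theorem, $P(g^n(a))$ vanishes either for all $n$ or for only finitely many $n$. So if a product of two polynomials vanishes on the orbit, then one of the factors does.
\end{proof}

\section{Irreducible fibres}\label{sechilbert}

We use Hilbert's theorem in its classical form; see \cite{Hilbert} or \cite[Section 4.4]{Schinzel}.

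\begin{thm}[Hilbert]\label{thmhilbert}
Let $M\in\Q[u,v,T_1,\dots,T_l]$ be an irreducible polynomial which does not belong to $\Q[u,v]$. The points $a\in\Z^2$ for which $M(a,T_1,\dots,T_l)$ is irreducible in $\Q[T_1,\dots,T_l]$ are Zariski dense in $\A^2$.
\end{thm}

The following lemma is its usual geometric reformulation.

\begin{lem}\label{lemfibre}
Let $K$ be a finitely generated extension of $\Q$, and let $g=(g_1,g_2)$ be a dominant polynomial endomorphism of $\A^2_K$. There exist a nonzero polynomial $D$ over $K$, defining an open set $V:=\{D\neq0\}$ of $\A^2_K$, and a Zariski dense set $H\subseteq\Z^2\cap V$, such that
\begin{enumerate}
\item the morphism $g:g^{-1}(V)\to V$ is finite;
\item for every $a=(a_1,a_2)\in H$, the ideal $\fm_a:=(g_1-a_1,\,g_2-a_2)$ of $K[x,y]$ is maximal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t=(t_1,\dots,t_s)$ be a transcendence basis of $K$ over $\Q$, and set $A:=\Q(t)[u,v]$ and $B:=K[x,y]$. Since $g$ is dominant, the substitution $u\mapsto g_1$, $v\mapsto g_2$ embeds $A$ in $B$. The $A$-algebra $B$ is finitely generated, and $\Frac B$ is a finite extension of $\Frac A$. Let $\theta$ be a primitive element of this extension. Rescale its minimal polynomial to an irreducible polynomial $M\in\Q[u,v,t,T]$.

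The finitely generated $A$-algebras $B$ and $A[\theta]$ both become $\Frac B$ when all nonzero elements of $A$ are inverted. So they become equal when a single nonzero $D\in A$ is inverted. We take $D$ divisible by the leading coefficient of $M$ as a polynomial in $T$. Then
\begin{equation}\label{eqprimitive}
B[1/D]\simeq A[1/D][T]/(M).
\end{equation}
This ring is finite over $A[1/D]$, hence over $K[u,v][1/D]$. This proves (i).

Let $H$ be the set of $a\in\Z^2$ such that $D(a)\neq0$ and $M(a,t,T)$ is irreducible in $\Q[t,T]$. It is Zariski dense by Theorem \ref{thmhilbert}. For $a\in H$, the polynomial $M(a,t,T)$ has positive degree in $T$, so it is irreducible over $\Q(t)$ by Gauss's lemma. By \eqref{eqprimitive}, $B/\fm_a\simeq\Q(t)[T]/(M(a,t,T))$ is a field.
\end{proof}

\part{Construction of a dense orbit}\label{part2}

In this part, $f$ is a dominant polynomial endomorphism of $\A^2_k$. We fix $K\subseteq L$ and $g=\tau^{-1}\circ f^m\circ\tau$ as in Proposition \ref{procoord}. We then fix $D$, $V$ and $H$ as in Lemma \ref{lemfibre}.

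\section{Totally invariant curves}\label{sectot}

We work in the scheme $\A^2_K$, and irreducibility is always meant over $K$. Let $E_1,\dots,E_r\in K[x,y]$ be the irreducible factors of $D\circ g$, each listed once up to scalars. They define the complement of $g^{-1}(V)$.

\begin{defi}\label{defitot}
Let $P\in K[x,y]$ be irreducible. We call the curve $C=\{P=0\}$ \emph{totally invariant over $V$} if
$$P\circ g=\lambda\,P\,E_1^{n_1}\cdots E_r^{n_r}$$
for some $\lambda\in K^*$ and some integers $n_i\geq0$.
\end{defi}

For such a curve, $g^{-1}(C)$ and $C$ coincide inside $g^{-1}(V)$. The main step of our proof is that an invariant curve through a point of $H$ is automatically of this kind.

\begin{pro}\label{prokey}
Let $P\in K[x,y]$ be an irreducible polynomial which divides $P\circ g$ and vanishes at a point $a\in H$. Then $C=\{P=0\}$ is totally invariant over $V$.
\end{pro}

\begin{proof}
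Write $P\circ g=QP$. By Lemma \ref{lemcong} (i) and (ii), there is $b\in\sO^2$ with $g(b)=a$ and $Q(b)\neq0$. Every element of $\fm_a$ vanishes at $b$, so $Q\notin\fm_a$. Since $\fm_a$ is maximal, it is the only point of the fibre $g^{-1}(a)$ in $\A^2_K$. Thus $\{Q=0\}$ does not meet $g^{-1}(a)$.

Suppose that some irreducible factor $E$ of $Q$ does not divide $D\circ g$. Then $\Gamma:=\{E=0\}\cap g^{-1}(V)$ is a nonempty closed curve in $g^{-1}(V)$. As $g$ is finite over $V$, the image $g(\Gamma)$ is a closed curve in $V$. It lies in the irreducible curve $C\cap V$, because $E$ divides $P\circ g$. Hence $g(\Gamma)=C\cap V$, which contains $a$. So $\Gamma$ meets $g^{-1}(a)$, a contradiction. Therefore $Q$ is a constant times a product of powers of the $E_i$.
\end{proof}

The next result is a case of a theorem of Cantat \cite{Cantat}; see also \cite{BRS} and \cite[Section 7]{Xie2017}. The proof is the familiar one, modelled on Darboux's construction of first integrals.

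\begin{pro}\label{profinite}
If there are $r+3$ distinct curves which are totally invariant over $V$, then $\varphi\circ g=\varphi$ for some nonconstant $\varphi\in K(x,y)$.
\end{pro}

\begin{proof}
Choose an irreducible equation for each of these curves, and let $\Lambda\subseteq K(x,y)^*$ be the group that they generate. By unique factorization, $\Lambda$ is free abelian of rank $r+3$, and its only constant element is $1$. The homomorphism $\varphi\mapsto(\varphi\circ g)/\varphi$ sends $\Lambda$ to the group generated by $K^*$ and the $E_i$, which is isomorphic to $K^*\times\Z^r$. The induced map $\Lambda\to\Z^r$ has a kernel of rank at least $3$. So there are multiplicatively independent $\varphi_1,\varphi_2,\varphi_3\in\Lambda$ with $\varphi_i\circ g\in K^*\varphi_i$.

Any three elements of $K(x,y)$ are algebraically dependent over $K$. Hence the monomials in $\varphi_1,\varphi_2,\varphi_3$ are linearly dependent over $K$. They are eigenvectors of the $K$-linear map $\varphi\mapsto\varphi\circ g$, so two distinct monomials have the same eigenvalue. Their quotient is an invariant element of $\Lambda\setminus\{1\}$, and it is therefore nonconstant.
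\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

Assume that $f$ has no nonconstant invariant rational function. Then neither has $f^m$. Indeed, if $\varphi\circ f^m=\varphi$, then the coefficients of $\prod_{i=0}^{m-1}(T-\varphi\circ f^i)$ are $f$-invariant, hence constant. So $\varphi$ is algebraic over $k$, and $\varphi\in k$.

The same then holds for the conjugate $g$ of $f^m$. In particular $g\neq\id$, and by Proposition \ref{profinite} only finitely many curves are totally invariant over $V$. Since $H$ is Zariski dense, we can choose a point $a\in H$ which lies on none of these curves and satisfies $g(a)\neq a$.

Let $I\subseteq K[x,y]$ be the ideal of polynomials vanishing on the $g$-orbit of $a$. By Lemma \ref{lemcong} (iii), $I$ is prime. So it is zero, or maximal, or generated by an irreducible polynomial.

The ideal $I$ is not maximal, since it vanishes at the two distinct $K$-points $a$ and $g(a)$. Suppose that $I=(P)$ with $P$ irreducible. The polynomial $P\circ g$ also vanishes on the orbit, so $P$ divides it. By Proposition \ref{prokey}, the curve $\{P=0\}$ is totally invariant over $V$. It contains $a$, contrary to our choice.

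Hence $I=0$, and the $g$-orbit of $a$ is Zariski dense. Its image under $\tau$ is contained in the $f$-orbit of the point $\tau(a)\in\A^2(k)$. This $f$-orbit is therefore Zariski dense in $\A^2_k$. \qed

\end{document}
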